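\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[A short proof of diffusion approximation]{A short proof of diffusion approximation for fully coupled stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

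\begin{abstract}
We give a short proof of the theorem of R\"ockner and Xie on diffusion approximation for fully coupled multi-scale equations with H\"older continuous coefficients. The Poisson equation is solved by the maximum principle and Harnack's inequality, and its regularity in the parameter is read off from one identity. After a correction of the slow variable, the four limit equations and their rates of convergence come from a single It\^o computation. Integer H\"older exponents need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Poisson equation in the whole space}
Let $\sigma$ and $b$ be functions of $(x,y)\in\mR^{d_1}\times\mR^{d_2}$. Put $a:=\sigma\sigma^*/2$ and
$$
\sL_0:=a(x,y):\nabla_x^2+b(x,y)\cdot\nabla_x .
$$
For fixed $y$, this operator generates the frozen diffusion
\begin{equation}\label{frozen}
\dif X^y_t=b(X^y_t,y)\,\dif t+\sigma(X^y_t,y)\,\dif W^1_t,\qquad X_0^y=x.
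\end{equation}
We write $\mu^y$ for its invariant probability measure and $\bar f(y):=\int f(x,y)\,\mu^y(\dif x)$. The correctors of averaging theory are solutions of
\begin{equation}\label{poisson}
\sL_0u(x,y)=f(x,y)-\bar f(y),\qquad x\in\mR^{d_1},
\end{equation}
and one has to know how $u$ and $\bar f$ depend on $y$.

Pardoux and Veretennikov \cite{PV1,PV2} studied \eqref{poisson} through the transition density of \eqref{frozen}, its convergence to equilibrium and its derivatives in $y$. R\"ockner and Xie \cite{RX} differentiated the equation instead. They still used heat kernel and mixing bounds to solve it. They also needed a transfer formula, derived from the formulas of \cite{PV2} for the derivatives of the invariant density, to see that the differentiated equation can be solved.

Our proof of {\bf Theorem \ref{thmP}} uses no densities and no mixing rate. We solve \eqref{poisson} by a vanishing discount argument with Harnack's inequality, a device familiar from ergodic control \cite{ABG}. We then subtract the equations at two values of $y$, which gives the increments of $u$ and of $\bar f$ together. The Poisson equation is used in a related way in \cite{BRS} to compare invariant measures.

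\subsection{Diffusion approximations}
Our main subject is the system
\begin{equation}\label{system}
\left\{\begin{aligned}
\dif X^\eps_t&=\big[\alpha_\eps^{-2}b+\beta_\eps^{-1}c\big](X^\eps_t,Y^\eps_t)\,\dif t+\alpha_\eps^{-1}\sigma(X^\eps_t,Y^\eps_t)\,\dif W^1_t,\\
\dif Y^\eps_t&=\big[F+\gamma_\eps^{-1}H\big](t,X^\eps_t,Y^\eps_t)\,\dif t+G(t,X^\eps_t,Y^\eps_t)\,\dif W^2_t,
\end{aligned}\right.
\end{equation}
started at $(x,y)$. Here $W^1,W^2$ are independent Brownian motions, and $\alpha_\eps,\beta_\eps,\gamma_\eps\downarrow0$ as $\eps\to0$. We usually drop the index $\eps$. Four regimes are distinguished in \cite{RX}:
\begin{align*}
&\text{Regime 1:}\quad \alpha/\gamma\to0,\quad \alpha^2/(\beta\gamma)\to0;
&&\text{Regime 2:}\quad \alpha/\gamma\to0,\quad \alpha^2=\beta\gamma;\\
&\text{Regime 3:}\quad \alpha=\gamma,\quad \alpha/\beta\to0;
&&\text{Regime 4:}\quad \alpha=\beta=\gamma.
\end{align*}
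In all of them $\alpha^2/\beta\to0$.

Limit theorems for such systems go back to \cite{PSV}, and to \cite{PV1,PV2} for a non-compact fast variable. The main theorem of \cite{RX}, restated below as {\bf Theorem \ref{main}}, gives the limit and a rate in each regime for H\"older coefficients. Its proof rests on a fluctuation estimate of law of large numbers type and on four estimates of central limit type, which are combined regime by regime with Schauder estimates for the limit equation. The later works \cite{WXXY,XZ}, on non-autonomous systems and on bounds uniform in time, also proceed through fluctuation estimates. In \cite{XZ}, which concerns Regime 4, moment and mixing bounds are among the hypotheses. We know of no proof other than that of \cite{RX} which covers the four regimes.

We first absorb the singular drift into a process $Z$ close to $Y^\eps$. This process is non-degenerate and its coefficients are of order one. What remains is an ordinary averaging problem, in which the regimes differ only through two constants equal to $0$ or $1$. Hence no estimate of central limit type and no case analysis is needed. Moreover, Krylov's estimate applies to $Z$, so integral bounds for the limit Kolmogorov equation suffice. This matters at the integer exponents, which give the best rates: the Schauder theory invoked in \cite[Lemma 5.2]{RX} does not cover them.

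Adding a corrector to the slow variable or to the test function is classical \cite{BLP,PSV,PV1}. Mollification of the corrector at the parabolic scale $\alpha$ is taken from \cite{RX}; see also \cite{RSX}. The estimates that we quote, namely \eqref{interior}, \eqref{harnack}, \eqref{krylov} and \eqref{Lp}, are classical and involve neither a parameter nor a separation of scales.

Section 2 contains the statements. The Poisson equation is treated in Section 3, the process $Z$ is constructed in Section 4, and Theorem \ref{main} is proved in Section 5. Results of \cite{RX} are numbered as in its arXiv version.

\medskip
\noindent{\bf Notations:} Let $\jb{x}:=(1+|x|^2)^{1/2}$, and for functions on $\mR^{d_1}$ let
$$
\|f\|_{s,m}:=\sup_x\,\jb{x}^{-m}\|f\|_{C^s(B_1(x))}.
$$
We use the spaces of \cite{RX}. In each definition the bounds are required for some $m\geq0$, uniformly in the remaining variables.
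\begin{itemize}
\item $f\in L_p^\infty$ if $f$ is Borel and $|f|\leq C\jb{x}^m$.
\item $f\in C_p^{\delta,0}$ if $\|f(\cdot,y)\|_{\delta,m}\leq C$. For $0<\eta<1$, $f\in C_p^{\delta,\eta}$ if moreover $\|f(\cdot,y)-f(\cdot,y')\|_{0,m}\leq C|y-y'|^\eta$. For $\eta\geq1$, $f\in C_p^{\delta,\eta}$ if $f\in C_p^{\delta,0}$ and $\nabla_yf\in C_p^{\delta,\eta-1}$.
\item For $0<\eta\leq2$, $f\in\cC^\eta:=C_p^{\eta/2,\delta,\eta}$ if $f(t,\cdot,\cdot)\in C_p^{\delta,\eta}$ uniformly in $t\geq0$ and $\|f(t,\cdot,y)-f(t',\cdot,y)\|_{0,m}\leq C|t-t'|^{\eta/2}$.
\end{itemize}
The subscript $b$ in place of $p$ means that $m=0$, and $C_b^\eta$ is the corresponding space of functions of $y$ alone. These spaces are algebras, and they decrease as $\delta$ or $\eta$ increases. Also,
\begin{equation}\label{grad}
f\in\cC^{1+\vartheta},\ 0<\vartheta\leq1\quad\Longrightarrow\quad\nabla_yf\in\cC^\vartheta .
\end{equation}
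To check the regularity in time, compare $\nabla_yf$ at times $t$ and $t'$ with its difference quotients of step $|t-t'|^{1/2}$.

The diffusion matrix of an It\^o process is one half of the time derivative of its quadratic variation. Constants $C$ and $m$ may change from line to line and never depend on $\eps$.

\section{Assumptions and main results}

The hypotheses are those of \cite{RX}. For some $\lambda>1$ and $\eps_0>0$:

\medskip
\noindent{\bf (A$_\sigma$)} the eigenvalues of $a(x,y)$ lie in $[\lambda^{-1},\lambda]$;

\smallskip
\noindent{\bf (A$_G$)} the eigenvalues of $GG^*(t,x,y)$ lie in $[\lambda^{-1},\lambda]$;

\smallskip
\noindent{\bf (A$_b$)} $\sup_y\,x\cdot b(x,y)\to-\infty$ as $|x|\to\infty$;

\smallskip
\noindent{\bf (A$_c$)} $\sup_y\,x\cdot(b+\eps_0c)(x,y)\to-\infty$ as $|x|\to\infty$;

\smallskip
\noindent{\bf (A$_H$)} $\bar H(t,y)=0$ for all $(t,y)$.

\medskip
For bounded H\"older coefficients satisfying (A$_\sigma$) and (A$_b$), it is classical that \eqref{frozen} is weakly well posed and has a unique invariant probability measure; see \cite{SV,PV1}.

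\begin{theorem}\label{thmP}
Assume {\rm(A$_\sigma$)} and {\rm(A$_b$)}. Let $0<\delta<1$, $\eta\geq0$, $a,b\in C_b^{\delta,\eta}$ and $f\in C_p^{\delta,\eta}$. Then \eqref{poisson} has a unique classical solution $u$ of polynomial growth in $x$ with $\bar u=0$, and
$$
\bar f\in C_b^\eta,\qquad u,\ \nabla_xu\in C_p^{\delta,\eta},\qquad \nabla_x^2u\in C_p^{\delta,\lfloor\eta\rfloor}.
$$
If $0<\eta\leq2$ and $f\in\cC^\eta$ depends on time, these statements hold uniformly in $t$, and $\bar f,u,\nabla_xu\in\cC^\eta$.
\end{theorem}

\begin{remark}
This gives the regularity expressed by the estimates (2.1)--(2.3) of \cite[Theorem 2.1]{RX}; we do not track the constants. That theorem also admits $\delta=1$, and for non-integer $\eta$ it places $\nabla_x^2u$ in $C_p^{\delta,\eta}$. Neither extension holds in general, and we use neither. Take $d_1=2$, $d_2=1$, $a=I$, $b=-x/\jb{x}$ and $f=\sL_0u$, where $u$ is a smooth cutoff near the origin times
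$$
\operatorname{Re}(x_1+\mathrm{i}x_2)^3\log|x|\qquad\text{or}\qquad |y|^\eta x_1x_2\log\big(|x|^2+|y|^{2\eta/\delta}\big),\quad 0<\delta,\eta<1.
$$
In the first case $f$ is Lipschitz and $\nabla_x^2u$ is not. In the second, $f\in C_b^{\delta,\eta}$, while $\p_{x_1}\p_{x_2}u(0,y)=(2\eta/\delta)|y|^\eta\log|y|$ near $y=0$.
\end{remark}

Let $\Phi$ be the solution of $\sL_0\Phi=-H$ with $\bar\Phi=0$. For the regimes $k=1,2,3,4$ put, in this order,
$$
(p_k,q_k):=(0,0),\ (1,0),\ (0,1),\ (1,1).
$$
With the convention that a term with coefficient zero is omitted, define
\begin{equation}\label{coef}
\hat F_k:=\overline{F+p_k\,c\cdot\nabla_x\Phi+q_k\,H\cdot\nabla_y\Phi},\qquad
\hat G_k:=\Big(\,\overline{GG^*+q_k(H\Phi^*+\Phi H^*)}\,\Big)^{1/2}.
\end{equation}
The limit equation is
\begin{equation}\label{limit}
\dif\hat Y^k_t=\hat F_k(t,\hat Y^k_t)\,\dif t+\hat G_k(t,\hat Y^k_t)\,\dif W_t,\qquad \hat Y^k_0=y,
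\end{equation}
where $W$ is a $d_2$-dimensional Brownian motion. Below, $(X^\eps,Y^\eps)$ is any weak solution of \eqref{system}.

\begin{theorem}[{\cite[Theorem 2.3]{RX}}]\label{main}
Assume {\rm(A$_\sigma$)}, {\rm(A$_G$)}, {\rm(A$_b$)}, {\rm(A$_c$)} and {\rm(A$_H$)}, and let $T>0$, $\delta\in(0,1]$. In Regimes 1 and 2, let $\eta=\vartheta\in(0,2]$ and suppose that $\alpha^\vartheta/\gamma\to0$. In Regimes 3 and 4, let $\vartheta\in(0,1]$ and $\eta=1+\vartheta$. Suppose that
$$
b,\sigma\in C_b^{\delta,\eta},\qquad H\in\cC^\eta,\qquad F,G\in\cC^\vartheta,\qquad c\in L^\infty_p,
$$
and, in Regimes 2 and 4, that $c\in C_p^{\delta,\vartheta}$. Then \eqref{limit} is weakly well posed, and for every $\varphi\in C_b^{2+\vartheta}(\mR^{d_2})$ there is a constant $C_T$, independent of $\eps$, such that in Regime $k$
$$
\sup_{t\in[0,T]}\big|\mE\varphi(Y^\eps_t)-\mE\varphi(\hat Y^k_t)\big|\leq C_T
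\begin{cases}
\alpha^\vartheta/\gamma+\alpha^2/\gamma^2+\alpha^2/(\beta\gamma),&k=1,\\
\alpha^\vartheta/\gamma+\alpha^2/\gamma^2+\alpha^2/\beta,&k=2,\\
\alpha^\vartheta+\alpha/\beta,&k=3,\\
\alpha^\vartheta,&k=4.
\end{cases}
$$
\end{theorem}

\begin{remark}
(i) The exponent $\delta$ occurs on neither side of the estimate. We may therefore decrease it, and we assume $\delta<1$ from now on.

(ii) The displayed definition of $\hat G_3=\hat G_4$ in \cite{RX} has $H\Phi^*$ in place of $H\Phi^*+\Phi H^*$. This is a misprint: the generator used in \cite[Section 5]{RX} is that of \eqref{coef}. As a check, take $d_1=d_2=1$, $\sigma=G=1$, $F=c=0$ and $H=b=-\tanh x$ in Regime 4. Then $Y_t^\eps=y+\alpha(X_t^\eps-x)-W^1_t+W^2_t$, so the limit has variance $2t$, while $\overline{H\Phi}=1/2$.
\end{remark}

\section{Poisson equation in the whole space}

We begin with the moments. Time-dependent Lyapunov functions such as the one below are a standard tool for polynomial ergodicity; see \cite{V,DFG}.

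\begin{lemma}\label{moments}
Let $\xi_t=X^y_t$ or, under the hypotheses of Theorem \ref{main} and for $\alpha^2/\beta\leq\eps_0$, let $\xi_t=X^\eps_{\alpha^2t}$. For every $m>0$ there is $C$, independent of $t,x,y,\eps$, such that
$$
\mE\jb{\xi_t}^{2m}\leq C\jb{x}^{2m},\qquad \int\jb{x}^{2m}\mu^y(\dif x)\leq C.
$$
\end{lemma}

\begin{proof}
The diffusion matrix of $\xi$ is $a$, and its drift $b'$ is a convex combination of $b$ and $b+\eps_0c$ (just $b$ in the first case). So $x\cdot b'$ is bounded above and tends to $-\infty$ as $|x|\to\infty$, uniformly in $y$ and $\eps$. For $0\leq s\leq t$ and $z\geq1$ let $\Lambda(s,z):=z^{m+2}(t-s+z)^{-2}$. Then
$$
m\Lambda/z\leq\p_z\Lambda\leq(m+2)\Lambda/z,\qquad \p_s\Lambda+z|\p_z^2\Lambda|\leq C\Lambda/z.
$$
Hence the drift of $\Lambda(s,\jb{\xi_s}^2)$ is at most $(C+2\xi_s\cdot b')\p_z\Lambda$. This is negative when $\xi_s$ is outside a fixed ball, and at most $C(1+t-s)^{-2}$ inside it. By It\^o's formula and Fatou's lemma,
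$$
\mE\jb{\xi_t}^{2m}\leq \jb{x}^{2m+4}\big(t+\jb{x}^2\big)^{-2}+C.
$$
The first bound follows. For the second, truncate $\jb{\xi_t}^{2m}$ at height $N$, integrate over $x$ against $\mu^y$, and let $t\to\infty$ and then $N\to\infty$.
\end{proof}

By Lemma \ref{moments} and It\^o's formula for the stationary solution of \eqref{frozen},
\begin{equation}\label{inv}
\mu^y(\sL_0u)=0\quad\text{whenever }\|u\|_{2,m}<\infty\text{ for some }m.
\end{equation}

Write $L_y:=\sL_0(\cdot,y)$, and assume (A$_\sigma$) and $a,b\in C_b^{\delta,0}$. We use the following facts, whose constants do not depend on $x$ or $y$. The interior $W^{2,q}$ and Schauder estimates \cite[Theorems 9.11 and 6.2]{GT} give
\begin{equation}\label{interior}
\begin{aligned}
\|u\|_{C^1(B_1(x))}&\leq C\big(\|u\|_{C^0(B_2(x))}+\|L_yu\|_{C^0(B_2(x))}\big),\\
\|u\|_{C^{2+\delta}(B_1(x))}&\leq C\big(\|u\|_{C^0(B_2(x))}+\|L_yu\|_{C^\delta(B_2(x))}\big),
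\end{aligned}
\end{equation}
and the same for $L_y-1/n$, uniformly in $n\geq1$. Harnack's inequality \cite[Theorems 9.20 and 9.22]{GT} states that, for $0\leq h\in C^2(\bar B_{4R})$,
\begin{equation}\label{harnack}
\sup_{B_R}h\leq C_R\Big(\inf_{B_R}h+\sup_{B_{4R}}|L_yh|\Big).
\end{equation}

\begin{lemma}\label{solve}
Assume also {\rm(A$_b$)}, and let $\|f\|_{\delta,m}<\infty$. There is a unique $C^2$ function $u=:\cR_yf$ of polynomial growth with $L_yu=f-\mu^y(f)$ and $u(0)=0$. With $C$ independent of $f$ and $y$,
\begin{equation}\label{resolvent}
\|\cR_yf\|_{1,m+2}\leq C\|f\|_{0,m},\qquad \|\cR_yf\|_{2+\delta,m+2}\leq C\|f\|_{\delta,m}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\|f\|_{0,m}=1$. Let $V:=\jb{x}^{m+2}$. By (A$_b$) there is $R\geq1$, independent of $y$, such that $L_yV\leq-\jb{x}^m$ for $|x|\geq R$.

For $n>4R$, let $u_n\in C^{2+\delta}(\bar B_n)$ solve $L_yu_n-u_n/n=f$ in $B_n$ with $u_n=0$ on $\p B_n$ \cite[Theorem 6.14]{GT}. The Feynman--Kac formula and Lemma \ref{moments} give
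$$
|u_n(x)|\leq\int_0^\infty e^{-t/n}\,\mE|f(X^y_t)|\,\dif t\leq Cn\jb{x}^m .
$$
Hence $|L_yu_n|\leq C\jb{x}^m$, and $M_n:=\max_{\bar B_R}u_n$ satisfies $|M_n|\leq Cn$. For a large constant $K$, independent of $n$ and $y$, the function
$$
h:=M_n+KV-u_n
$$
is therefore non-negative on $\bar B_R$ and on $\p B_n$, and $L_yh\leq0$ between them. By the maximum principle, $h\geq0$ in $B_n$. Since $\inf_{B_R}h\leq C$ and $|L_yh|\leq C$ on $B_{4R}$, \eqref{harnack} gives $h(0)\leq C$, and so $M_n\leq u_n(0)+C$. Thus $u_n-u_n(0)\leq CV$. The same argument for $-f$ yields $|u_n-u_n(0)|\leq CV$.

Now $(L_y-1/n)(u_n-u_n(0))=f+u_n(0)/n$, and $|u_n(0)/n|\leq C$. By \eqref{interior}, a subsequence of $u_n-u_n(0)$ converges in $C^2_{\rm loc}$ to a function $u$ with $|u|\leq CV$ and $L_yu=f-\kappa$, where $\kappa$ is a constant and $|\kappa|\leq C$. Then \eqref{interior} gives \eqref{resolvent}, and \eqref{inv} gives $\kappa=\mu^y(f)$.

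For uniqueness, let $L_yu=0$, and take $m$ so large that $|u|\leq C\jb{x}^m$. The maximum principle on large annuli shows that $u\leq\max_{\bar B_R}u+sV$ for every $s>0$. So $u$ attains its maximum, and it is constant by the strong maximum principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}]
Regard $f(y)$ as a function of $x$. We first prove the assertions for $u(y):=\cR_yf(y)$. Given $y,y'$, put
$$
g:=f(y')-f(y)-(L_{y'}-L_y)u(y').
$$
Subtracting the two equations gives $L_y[u(y')-u(y)]=g-[\bar f(y')-\bar f(y)]$. By \eqref{inv} and Lemma \ref{solve},
\begin{equation}\label{identity}
\bar f(y')-\bar f(y)=\mu^y(g),\qquad u(y')-u(y)=\cR_yg.
\end{equation}

\smallskip
\noindent{\bf Step 1: $\eta<1$.} The case $\eta=0$ follows from Lemmas \ref{moments} and \ref{solve}. For $0<\eta<1$ it gives $\|g\|_{0,m}\leq C|y-y'|^\eta$, and we conclude by \eqref{identity} and the first bound in \eqref{resolvent}.

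\smallskip
\noindent{\bf Step 2: $\eta\geq1$.} Take $y'=y+he_i$. Then $\|g\|_{\delta,m}\leq C|h|$, so $\|u(y')-u(y)\|_{2+\delta,m+2}\leq C|h|$. Consequently, as $h\to0$,
$$
g/h\longrightarrow f'(y),\qquad\text{where}\quad f':=\p_{y_i}f-\p_{y_i}a:\nabla_x^2u-\p_{y_i}b\cdot\nabla_xu.
$$
The convergence is pointwise, and it holds in $\|\cdot\|_{0,m+1}$ by the Arzel\`a--Ascoli theorem. By \eqref{identity} and \eqref{resolvent}, the difference quotients of $u$ converge to $\cR_yf'(y)$ locally uniformly. As they are bounded in $C^{2+\delta}_{\rm loc}$, they converge in $C^2_{\rm loc}$. Thus
\begin{equation}\label{derivative}
\p_{y_i}\bar f=\overline{f'},\qquad \p_{y_i}\nabla_x^ju(y)=\nabla_x^j\cR_yf'(y),\quad j=0,1,2.
\end{equation}
We now use induction on $\lceil\eta\rceil$. The result for the integer $\lceil\eta\rceil-1$ places $\nabla_xu$ and $\nabla^2_xu$, and hence $f'$, in $C_p^{\delta,\eta-1}$. The result for $\eta-1$, applied to $f'$, and \eqref{derivative} then give the result for $\eta$.

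\smallskip
\noindent{\bf Step 3.} Applied to $u$ in place of $f$, what we have proved shows that $\bar u\in C_b^\eta$. So $u-\bar u$ is the required solution. All the bounds depend on $f$ only through its norms, so they are uniform in $t$ when $f\in\cC^\eta$. Finally, $\cR_y$ and $\mu^y$ are linear and do not depend on time. The regularity in $t$ therefore follows from Lemma \ref{moments} and the first bound in \eqref{resolvent}, applied to $f(t,\cdot,y)-f(t',\cdot,y)$.
\end{proof}

\section{Fluctuation estimates}

From now on the hypotheses of Theorem \ref{main} are in force, and the regime $k$ is fixed. Set
$$
r:=\frac{\alpha^\eta}{\gamma}+\frac{\alpha^2}{\beta}+\Big|\frac{\alpha^2}{\beta\gamma}-p_k\Big|+\Big|\frac{\alpha^2}{\gamma^2}-q_k\Big|.
$$
Since $\varphi$ is bounded, only small $\eps$ matter. We may thus assume that $\alpha\leq\gamma\leq1$, $\alpha^2/\beta\leq\eps_0$ and $r\leq1$. Substituting the values of $\eta,p_k,q_k$ shows that $r$ is at most twice the rate in Theorem \ref{main}. In every regime,
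\begin{equation}\label{scales}
\alpha^\vartheta\leq r,\qquad \alpha^2\leq\alpha^2/\gamma\leq\alpha\wedge r,\qquad \alpha r\leq\alpha\wedge r.
\end{equation}

A function of $(t,x,y)$ is called $O(\kappa)$ if it is bounded by $C\kappa\jb{x}^m$. A process $\xi$ is called $O(\kappa)$ if $\sup_{t\leq T}\mE|\xi_t|^n\leq C_n\kappa^n$ for all $n$. By Lemma \ref{moments}, a function that is $O(\kappa)$ becomes a process that is $O(\kappa)$ when evaluated at $(t,X_t,Y_t)$. Such bounds can be multiplied, and they are preserved by time integrals and stochastic integrals. Inside differentials, functions are evaluated at $(t,X_t,Y_t)$ unless stated otherwise.

\subsection{Mollifying approximation}
Fix a probability density $\rho\in C_c^\infty((0,1)\times B_1)$ with $\rho(s,-z)=\rho(s,z)$, and let
$$
g_\alpha(t,x,y):=\int g(t+\alpha^2s,x,y+\alpha z)\,\rho(s,z)\,\dif s\,\dif z.
$$
For $g\in\cC^\theta$, $0<\theta\leq2$, put $Dg:=\nabla_yg$ if $\theta>1$ and $Dg:=0$ otherwise. By Taylor's formula, on the support of $\rho$,
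$$
g(t+\alpha^2s,x,y+\alpha z)=g(t,x,y)+\alpha z\cdot Dg(t,x,y)+O(\alpha^\theta).
$$
Mollification leaves affine functions of $y$ unchanged. On the remainder, a derivative in $y$ costs $\alpha^{-1}$ and a derivative in $t$ costs $\alpha^{-2}$. Hence
\begin{equation}\label{moll}
|g_\alpha-g|+\alpha|\nabla_yg_\alpha-Dg|+\alpha^2|\nabla_y^2g_\alpha|+\alpha^2|\p_tg_\alpha|=O(\alpha^\theta).
\end{equation}
In particular, $\nabla_y^jg_\alpha=O(1+\alpha^{\theta-j})$ for $j=0,1,2$.

\subsection{The corrector}
One formula describes all the fluctuations that we need.

\begin{lemma}\label{corrector}
Let $0<\theta\leq\eta$ and $f\in\cC^\theta$, and let $\psi$ solve $\sL_0\psi=\bar f-f$ with $\bar\psi=0$. Then
\begin{align*}
\alpha^2\,\dif\psi_\alpha&=\Big[\bar f-f+\frac{\alpha^2}{\beta}\,c\cdot\nabla_x\psi+\frac{\alpha^2}{\gamma}\,H\cdot D\psi+O(\alpha^\theta)\Big]\dif t\\
&\quad+\alpha\,\nabla_x\psi_\alpha\,\sigma\,\dif W^1_t+\alpha^2\,\nabla_y\psi_\alpha\,G\,\dif W^2_t .
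\end{align*}
\end{lemma}

\begin{proof}
By Theorem \ref{thmP}, $\bar f,\psi,\nabla_x\psi\in\cC^\theta$. As $\psi$ is continuous and locally bounded in $C^{2+\delta}$ with respect to $x$, the function $\nabla_x^2\psi$ is jointly continuous. So It\^o's formula applies to $\psi_\alpha$. It gives the stated martingale terms and the drift
$$
\sL_0\psi_\alpha+\frac{\alpha^2}{\beta}\,c\cdot\nabla_x\psi_\alpha+\frac{\alpha^2}{\gamma}\,H\cdot\nabla_y\psi_\alpha+\alpha^2\big(\p_t+F\cdot\nabla_y+\tfrac12GG^*:\nabla_y^2\big)\psi_\alpha .
$$
Apply \eqref{moll} to $\psi$, $\nabla_x\psi$ and $\sL_0\psi=\bar f-f$, and recall that $\alpha^2/\beta\leq1$ and $\alpha/\gamma\leq1$. It only remains to show that
$$
(\sL_0\psi)_\alpha-\sL_0\psi_\alpha=\int(L_{y+\alpha z}-L_y)\,\psi(t+\alpha^2s,x,y+\alpha z)\,\rho(s,z)\,\dif s\,\dif z
$$
is $O(\alpha^\theta)$. If $\theta\leq1$, the integrand is $O(\alpha^\theta)$. If $\theta>1$, then $\nabla_x\psi$ and $\nabla_x^2\psi$ are Lipschitz in $y$ by Theorem \ref{thmP}. Up to $O(\alpha^\theta)$, the integrand is then $\alpha(z\cdot\nabla_yL_y)\psi(t+\alpha^2s,x,y)\rho(s,z)$, where $\nabla_y$ acts on the coefficients only. This is odd in $z$, so its integral vanishes.
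\end{proof}

\subsection{The corrected slow motion}
Define
$$
F_*:=F+p_k\,c\cdot\nabla_x\Phi+q_k\,H\cdot\nabla_y\Phi,\qquad
A_*:=\tfrac12GG^*+q_k\,\nabla_x\Phi\,a\,(\nabla_x\Phi)^*.
$$
By Theorem \ref{thmP} and \eqref{grad}, $F_*,A_*\in\cC^\vartheta$. Let
$$
Z_t:=Y_t+\frac{\alpha^2}{\gamma}\Big[\Phi_\alpha(t,X_t,Y_t)-\Phi_\alpha(0,x,y)-\int_0^t\nabla_y\Phi_\alpha\,G\,\dif W^2_s\Big].
$$
The stochastic integral is subtracted in order to keep $Z$ non-degenerate.

\begin{lemma}\label{slow}
We have $Z_0=y$, $Z-Y=O(\alpha\wedge r)$ and
$$
\dif Z_t=[F_*+O(r)]\,\dif t+\frac{\alpha}{\gamma}\,\nabla_x\Phi_\alpha\,\sigma\,\dif W^1_t+G\,\dif W^2_t.
$$
The diffusion matrix of $Z$ equals $A_*+O(r)$ and is at least $(2\lambda)^{-1}I$.
\end{lemma}

\begin{proof}
Since $\Phi\in\cC^\eta$, we have $\nabla_y\Phi_\alpha=O(1+\alpha^{\eta-1})$. Thus $Z-Y=O(\alpha^2/\gamma+\alpha r)$, which is $O(\alpha\wedge r)$ by \eqref{scales}. Apply Lemma \ref{corrector} with $f=H$ and $\theta=\eta$. The terms $\pm\gamma^{-1}H$ cancel, the martingale part is as stated, and the drift and diffusion matrix of $Z$ are
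$$
F+\frac{\alpha^2}{\beta\gamma}\,c\cdot\nabla_x\Phi+\frac{\alpha^2}{\gamma^2}\,H\cdot D\Phi+O\Big(\frac{\alpha^\eta}{\gamma}\Big)
\qquad\text{and}\qquad
\tfrac12GG^*+\frac{\alpha^2}{\gamma^2}\,\nabla_x\Phi_\alpha\,a\,(\nabla_x\Phi_\alpha)^*.
$$
Here $\nabla_x\Phi_\alpha=\nabla_x\Phi+O(\alpha^\eta)$, and $D\Phi=\nabla_y\Phi$ when $q_k=1$. The claims now follow from the definition of $r$ and from (A$_G$).
\end{proof}

\section{Diffusion approximations}

Regard $f:=(F_*,A_*)\in\cC^\vartheta$ as a single vector. Applying \eqref{inv} to $\Phi\Phi^*$ gives
$$
\overline{H\Phi^*+\Phi H^*}=2\,\overline{\nabla_x\Phi\,a\,(\nabla_x\Phi)^*},\qquad\text{so that}\qquad
\bar f=\big(\hat F_k,\tfrac12\hat G_k\hat G_k^*\big).
$$
By Theorem \ref{thmP}, $\bar f\in\cC^\vartheta$. Hence the coefficients of \eqref{limit} are bounded and H\"older continuous, and $\hat G_k\hat G_k^*\geq\lambda^{-1}I$. So \eqref{limit} is weakly well posed \cite{SV}.

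Fix $\tau\in(0,T]$; no constant below depends on $\tau$. Let $\hat L v:=(\bar f)_\alpha\cdot(\nabla v,\nabla^2v)$ be the limit generator with mollified coefficients, and let $v$ solve
\begin{equation}\label{kolmogorov}
\p_tv+\hat Lv=0\quad\text{on }[0,\tau]\times\mR^{d_2},\qquad v(\tau,\cdot)=\varphi_\alpha.
\end{equation}
The data are smooth with bounded derivatives of all orders, and so is $v$ \cite[Chapter IV, Theorem 5.1]{LSU}. We need bounds that are uniform in $\eps$. With $d:=d_2\vee2$, $\ell:=2d+2$ and $w(z):=\jb{z-y}^{-1}$, set
$$
\|g\|:=\|wg\|_{L^\ell((0,\tau)\times\mR^{d_2})},\qquad
\|g\|_*:=\|g\|+\|\nabla g\|+\|\nabla^2g\|+\|\p_tg\|.
$$
Note that $\|1\|\leq C$. We use two classical estimates.

The first is Krylov's estimate \cite[Lemma 4.1]{K2}. If $\zeta$ is an It\^o process in $\mR^d$ with drift $\tilde F_t$ and diffusion matrix $\tilde A_t$, then for Borel $g\geq0$,
\begin{equation}\label{krylov}
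\begin{split}
&\mE\int_0^\tau(\det\tilde A_t)^{\frac1{d+1}}g(t,\zeta_t)\,\dif t\\
&\qquad\leq C_d\Big[\Big(\mE\int_0^\tau|\tilde F_t|\,\dif t\Big)^2+\mE\int_0^\tau\operatorname{tr}\tilde A_t\,\dif t\Big]^{\frac d{2d+2}}\|g\|_{L^{d+1}}.
\end{split}
\end{equation}
Both $\zeta=Z$ and $\zeta=\hat Y^k$ start at $y$, are uniformly non-degenerate and have coefficients that are $O(1)$. If $\xi=O(\kappa)$, then $\xi/w(\zeta)=O(\kappa)$ as well. The Cauchy--Schwarz inequality and \eqref{krylov}, applied to $|wg|^2$, therefore give
\begin{equation}\label{occupation}
\mE\int_0^\tau|\xi_t|\,|g(t,\zeta_t)|\,\dif t\leq C\kappa\|g\|,\qquad \zeta=Z\text{ or }\hat Y^k.
\end{equation}
(If $d_2=1$, adjoin to $\zeta$ an independent Brownian coordinate, and multiply $g$ by the indicator of $[-1,1]$ in that coordinate.)

The second is the parabolic $L^\ell$ estimate \cite[Chapter 5]{K1}. If $L$ is a uniformly elliptic operator with bounded coefficients and uniformly continuous leading coefficients, then
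\begin{equation}\label{Lp}
\|g\|_{W^{1,2}_\ell}\leq C\|(\p_t+L)g\|_{L^\ell}\qquad\text{for }g\in W^{1,2}_\ell((0,\tau)\times\mR^{d_2})\text{ with }g(\tau,\cdot)=0.
\end{equation}
The constant depends only on $d_2$, $\ell$, $T$, the ellipticity, the bounds and the modulus of continuity. It is thus uniform in $\eps$ for $L=w\hat Lw^{-1}$. Applying \eqref{Lp} to $w\,(g-g(\tau,\cdot))$, we obtain for smooth $g$ with bounded derivatives
\begin{equation}\label{weighted}
\|g\|_*\leq C\big(\|(\p_t+\hat L)g\|+\|g(\tau,\cdot)\|_{C_b^2}\big).
\end{equation}

\begin{lemma}\label{backward}
The function $g:=(\nabla v,\nabla^2v)$ satisfies
$$
\|g\|\leq C,\qquad \|\nabla g\|\leq C(1+\alpha^{\vartheta-1}),\qquad \|g\|_*\leq C\alpha^{\vartheta-2}.
$$
\end{lemma}

\begin{proof}
Let $N_j:=1+\alpha^{\vartheta-j}$ for $j=0,1,2$. By \eqref{moll}, applied to $\bar f,\varphi,\nabla\varphi$ and $\nabla^2\varphi$, we have $|\nabla^j(\bar f)_\alpha|+\|\nabla^j\varphi_\alpha\|_{C_b^2}\leq CN_j$. Differentiating \eqref{kolmogorov} $j$ times and using \eqref{weighted},
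$$
\|\nabla^jv\|_*\leq CN_j+C\sum_{i=1}^jN_i\|\nabla^{j-i}v\|_*.
$$
Since $N_0\leq2$ and $N_1^2\leq2N_2$, we get $\|\nabla^jv\|_*\leq CN_j$ successively for $j=0,1,2$. These are the three bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We compare both expectations with $v(0,y)$.

By \eqref{kolmogorov}, the drift of $v(t,\hat Y^k_t)$ is $[\bar f-(\bar f)_\alpha]\cdot g$ evaluated at $(t,\hat Y^k_t)$. Both $\bar f-(\bar f)_\alpha$ and $\varphi-\varphi_\alpha$ are $O(\alpha^\vartheta)$. So \eqref{occupation} and Lemma \ref{backward} give
\begin{equation}\label{first}
\big|\mE\varphi(\hat Y^k_\tau)-v(0,y)\big|\leq C\alpha^\vartheta\leq Cr.
\end{equation}

We turn to $Y^\eps$. From here on, $g$ and its derivatives are evaluated at $(t,Z_t)$. By \eqref{scales}, $(\alpha\wedge r)^{\vartheta\wedge1}\leq r$. Hence $(\bar f)_\alpha(t,Z_t)=\bar f(t,Y_t)+O(r)$ by Lemma \ref{slow} and \eqref{moll}. By Lemma \ref{slow} again, and by \eqref{kolmogorov},
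\begin{equation}\label{driftv}
\text{the drift of }v(t,Z_t)\text{ is }\big[(f-\bar f)(t,X_t,Y_t)+O(r)\big]\cdot g.
\end{equation}
To cancel $f-\bar f$, let $\psi$ be as in Lemma \ref{corrector} with $\theta=\vartheta$, and put
$$
U_t:=\alpha^2\big[\psi_\alpha(t,X_t,Y_t)-\psi_\alpha(0,x,y)\big]=O(\alpha^2).
$$
By that lemma and \eqref{scales},
$$
\dif U_t=\big[\bar f-f+O(r)\big]\dif t+O(\alpha)\,\dif W^1_t+O(\alpha^2+\alpha^{1+\vartheta})\,\dif W^2_t .
$$
The covariation of $U$ and $Z$ thus has density $O(\alpha^2/\gamma+\alpha^{1+\vartheta})=O(\alpha\wedge r)$. Together with \eqref{driftv}, It\^o's product rule shows that the drift of
$$
M_t:=v(t,Z_t)+U_t\cdot g(t,Z_t)
$$
is bounded in absolute value by
$$
O(r)\,|g|+O(\alpha\wedge r)\,|\nabla g|+O(\alpha^2)\big(|\p_tg|+|\nabla g|+|\nabla^2g|\big).
$$
The stochastic integrals are martingales, since $v$ has bounded derivatives and all other factors have finite moments. As $M_0=v(0,y)$, \eqref{occupation} and Lemma \ref{backward} yield
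$$
\big|\mE M_\tau-v(0,y)\big|\leq C\big[r+(\alpha\wedge r)(1+\alpha^{\vartheta-1})+\alpha^\vartheta\big]\leq Cr.
$$
Finally, $g(\tau,\cdot)=(\nabla\varphi_\alpha,\nabla^2\varphi_\alpha)$ is bounded uniformly in $\eps$, so
$$
M_\tau=\varphi_\alpha(Z_\tau)+O(\alpha^2)=\varphi(Y_\tau)+O(r).
$$
Hence $|\mE\varphi(Y_\tau)-v(0,y)|\leq Cr$. With \eqref{first}, this gives $|\mE\varphi(Y^\eps_\tau)-\mE\varphi(\hat Y^k_\tau)|\leq Cr$ for every $\tau\in(0,T]$, which proves the theorem in all four regimes.
\end{proof}

\end{document}
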